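\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage{a4wide}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{coro}{Corollary}
\newtheorem*{km}{Theorem KM}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}

\title{The Sharp Threshold for Liminf Sets\\ in Simultaneous Diophantine Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For an infinite set $\cQ\subset\N$ with exponent of convergence $\nu$, let $W^*_{\tau,n}(\cQ)$ consist of the points of $\R^n$ which have infinitely many rational approximations of order $\tau$, all but finitely many of them with denominator in $\cQ$. Adiceam showed that this set has Hausdorff dimension $(n+\nu)/\tau$ if $\tau>2+1/n$, and left open the range $1+\nu/n<\tau\le 2+1/n$. It is proved here that in this range, for every $\cQ$ and every $n$, the formula holds if and only if $\tau>1+1/n$. Above this threshold, a zero--infinity law for Hausdorff measures is obtained, for general approximating functions.
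\end{abstract}

\section{Introduction and statement of the results}

Fix an integer $n\ge1$, a real number $\tau>1$ and an infinite set $\cQ\subset\N$. With $|\cdot|$ standing for the supremum norm, put
$$W_{\tau,n}(\cQ):=\left\{\bm x\in\R^n\;:\;|\bm x-\bm p/q|<q^{-\tau}\ \text{ for infinitely many }(\bm p,q)\in\Z^n\times\cQ\right\}.$$
The size of this limsup set is governed by the exponent of convergence $\nu(\cQ)\in[0,1]$, which is the infimum of those $s>0$ for which $\sum_{q\in\cQ}q^{-s}$ is finite. Indeed, the Jarn\'{\i}k--Besicovitch theorem, as extended by Borosh and Fraenkel~\cite{BF}, reads
\begin{equation}\label{eq:BF}
\dim W_{\tau,n}(\cQ)=\frac{n+\nu(\cQ)}{\tau}\qquad\text{for }\ \tau>1+\frac{\nu(\cQ)}{n}.
\end{equation}

This paper deals with the liminf set
$$W^*_{\tau,n}(\cQ):=W_{\tau,n}(\cQ)\setminus W_{\tau,n}(\N\setminus\cQ).$$
Adiceam first bounded its dimension from below for sets $\cQ$ which are closed under taking divisors, when $n\ge2$ and $\tau>1+1/(n-1)$~\cite{A1}. He then proved in~\cite{A2} that $\dim W^*_{\tau,n}(\cQ)=(n+\nu(\cQ))/\tau$ for every infinite $\cQ$, provided that $\tau>2+1/n$. He left open the remainder of the range in~\eqref{eq:BF}, and raised the possibility of a phase transition at $\tau=2+1/n$. The main theorem below shows that a transition does occur, but at the Dirichlet exponent $1+1/n$.

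\begin{thm}\label{thm:main}
Let $n\ge1$ and $\tau>1$, let $\cQ\subset\N$ be infinite, and write $\nu=\nu(\cQ)$.
\begin{itemize}
\item[i)] If $\tau>1+1/n$, then $\ \dim W^*_{\tau,n}(\cQ)=\dfrac{n+\nu}{\tau}$.
\item[ii)] If $1+(1-\nu)/n\le\tau\le1+1/n$, then $\ \dim W^*_{\tau,n}(\cQ)\le n-\dfrac{2(1-\nu)}{\tau}$.
\item[iii)] If $\tau<1+(1-\nu)/n$, then $W^*_{\tau,n}(\cQ)$ is empty.
\end{itemize}
\end{thm}

If $1+\nu/n<\tau\le1+1/n$, then $\nu<1$ and $n\tau-2(1-\nu)\le n-1+2\nu<n+\nu$. The gap left in~\cite{A2} is therefore settled for each individual set $\cQ$.

\begin{coro}
Let $\cQ\subset\N$ be infinite and let $\tau>1+\nu(\cQ)/n$. Then $\dim W^*_{\tau,n}(\cQ)=\dim W_{\tau,n}(\cQ)$ if and only if $\tau>1+1/n$.
\end{coro}

For all parameters as in ii), Section~\ref{sec:below} exhibits one set $\cQ$ for which $W^*_{\tau,n}(\cQ)$ is empty, and another for which it is non--empty and has dimension at least $n-(n+1-\nu)/\tau$. Thus the threshold in iii) is sharp as well, and no formula in terms of $n$, $\tau$ and $\nu$ can replace the inequality in ii). The largest dimension that can occur in that range is not determined here.

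Part i) is deduced from a finer statement. Let $\|\cdot\|$ be the distance to $\Z^n$. For $\psi:\N\to(0,\infty)$, let $W_{\psi,n}(\cQ)$ be the set of $\bm x\in\R^n$ such that $\|q\bm x\|<\psi(q)$ for infinitely many $q\in\cQ$, and put
$$W^*_{\psi,n}(\cQ):=W_{\psi,n}(\cQ)\setminus W_{\psi,n}(\N\setminus\cQ),\qquad
E_{\psi,n}(\cQ):=W^*_{\psi,n}(\cQ)\setminus\bigcup_{0<c<1}W_{c\psi,n}(\N).$$
The sets considered so far correspond to $\psi(q)=q^{1-\tau}$. The points of $E_{\psi,n}(\cQ)$ have, in addition, $\psi$ as their exact order of approximation. A continuous non--decreasing function $f:(0,\infty)\to(0,\infty)$ with $f(0^+)=0$ is called \emph{admissible} if $r^{-n}f(r)$ is non--increasing and tends to infinity as $r\to0$. The associated Hausdorff measure is denoted by $\cH^f$. Finally, $\varphi_n(q):=q^n\prod_{\ell\mid q}(1-\ell^{-n})$, with $\ell$ prime, is Jordan's totient.

\begin{thm}\label{thm:measure}
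Let $n\ge1$, let $\cQ\subset\N$ be infinite and let $f$ be admissible. Assume that $\psi$ is non--increasing and that $\sum_{q\ge1}\psi(q)^n<\infty$. Then, for every non--empty open set $V\subset\R^n$,
$$\cH^f\big(V\cap W^*_{\psi,n}(\cQ)\big)=\cH^f\big(V\cap E_{\psi,n}(\cQ)\big)=
\begin{cases}
0&\text{if }\ \sum_{q\in\cQ}\varphi_n(q)f(\psi(q)/q)<\infty,\\[2pt]
\infty&\text{if }\ \sum_{q\in\cQ}\varphi_n(q)f(\psi(q)/q)=\infty.
\end{cases}$$
\end{thm}

The convergence assumption on $\psi$ cannot be weakened (Remark~\ref{rem:nec}). When $n=1$, the theorem also shows that Hausdorff measure can distinguish the liminf set from the limsup set (Remark~\ref{rem:diff}).

Apart from~\cite{A1,A2}, the closest earlier work concerns exact approximation, that is, the set $E_{\psi,n}(\N)$. Its dimension was found by Bugeaud~\cite{Bu} and Bugeaud and Moreira~\cite{BM} for $n=1$, and by Bandi and de Saxc\'e~\cite{BS} for all $n$. Tan, Tian, Wang and Wu~\cite{TTWW} treated its Hausdorff measure for $n=1$, within an abstract framework which also covers some restricted sets and which requires separation and local ubiquity. He, Li and Wang~\cite{HLW} computed the dimension for matrices. They show by averaging that most target cubes lose only a small part of their volume to forbidden approximations, and Proposition~\ref{prop:key} below rests on the same idea. Their target denominators are the primes of a dyadic block. Here the estimate is needed for one denominator at a time, whatever its factorisation.

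The second ingredient is a version of the Mass Transference Principle of Beresnevich and Velani~\cite{BV} which operates inside a closed set of positive measure. For $n\ge2$ the whole argument is elementary. For $n=1$ it also uses the second moment estimate through which Koukoulopoulos and Maynard~\cite{KM} proved the Duffin--Schaeffer conjecture. A link with that conjecture was anticipated in~\cite{A2}.

\paragraph{Notation.} The following conventions are in force.
\begin{itemize}
\item $x\ll y$ and $x=O(y)$ mean $|x|\le cy$. In Sections~\ref{sec:aux} and~\ref{sec:above} the constant $c$ depends only on $n$, unless a subscript indicates otherwise.
\item $\lambda$ is Lebesgue measure on $\R^n$. Diameters are taken in the supremum norm.
\item Cubes have sides parallel to the axes, and $B(\bm x,\rho):=\{\bm y:|\bm y-\bm x|\le\rho\}$.
\item A vector $(\bm p,q)\in\Z^n\times\N$ is \emph{primitive} if $\gcd(p_1,\dots,p_n,q)=1$.
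\item $\cP_q$ is the set of $\bm p\in\{0,\dots,q-1\}^n$ such that $(\bm p,q)$ is primitive. Thus $\#\cP_q=\varphi_n(q)$.
\item $\varphi:=\varphi_1$ is Euler's totient, and $d(q)$ is the number of divisors of $q$.
\end{itemize}

\section{Auxiliary lemmas}\label{sec:aux}

\subsection{On rational points with prescribed denominators}

Recall that $d(q)\ll_\epsilon q^\epsilon$ and $\varphi(q)\gg_\epsilon q^{1-\epsilon}$ for all $\epsilon>0$, and that $\varphi_n(q)\gg q^n$ if $n\ge2$. By M\"obius inversion, every bounded interval $I$, of length $|I|$, satisfies
\begin{equation}\label{eq:sieve}
\#\{p\in I\cap\Z:\gcd(p,q)=1\}=|I|\,\frac{\varphi(q)}{q}+O(d(q)).
\end{equation}
Likewise, a box $D\subset[0,1)^n$ contains $\varphi_n(q)\lambda(D)+O(q^{n-1}d(q))$ of the points $\bm p/q$ with $\bm p\in\cP_q$. These points therefore become equidistributed modulo $\Z^n$ as $q\to\infty$.

The first lemma says that few of them are well approximable. When $n=1$, it is important not to lose a factor $q/\varphi(q)$.

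\begin{lem}\label{lem:count}
Let $q\in\N$, $X\ge1$ and $\eta>0$. The number of $\bm p\in\cP_q$ such that $0<\|a\bm p/q\|\le\eta$ for some integer $1\le a\le X$ is
$$\ll\big(X\eta^n+q^{-1/4}\big)\varphi_n(q).$$
\end{lem}

\begin{proof}
Assume first that $n\ge2$. Fix $a$ and put $m=q/\gcd(a,q)$. The map $\bm p\mapsto a\bm p/q$ is a homomorphism from $(\Z/q\Z)^n$ onto $m^{-1}\Z^n/\Z^n$, and $m^{-1}\Z^n$ has at most $(3m\eta)^n$ non--zero points of norm at most $\eta$. Each $a$ thus accounts for at most $(3\eta q)^n\ll\eta^n\varphi_n(q)$ vectors $\bm p$.

Now let $n=1$ and $Y=\eta q$. The claim is trivial unless $Y\ge1$ and $XY\le q$. Let $R(X,Y)$ be the number of units $p$ modulo $q$ such that
\begin{equation}\label{eq:cong}
ap\equiv\pm b\pmod q\qquad\text{for some integers }\ 1\le a\le X,\ \ 1\le b\le Y.
\end{equation}
It is enough to show that
\begin{equation}\label{eq:R}
R(X,Y)\ll XY\varphi(q)/q+q^{2/3}d(q)^2.
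\end{equation}
Inversion modulo $q$ gives $R(X,Y)=R(Y,X)$, so it may be assumed that $X\le Y$.

\emph{First case: $X\le q^{1/3}$.} Since $Y\le q$, for a given $a$ the solutions $p\in[0,q)$ lie in $O(a)$ intervals of the form $|p-kq/a|\le Y/a$ with $k\in\Z$. By~\eqref{eq:sieve} there are $\ll Y\varphi(q)/q+a\,d(q)$ of them. Summation over $a$ gives~\eqref{eq:R}.

\emph{Second case: $X>q^{1/3}$.} Then $X\le Y\le q^{2/3}$. In~\eqref{eq:cong} one has $\gcd(a,q)=\gcd(b,q)=:g$. Put $m=q/g$. The pair $(a,b)$ determines $\pm p$ modulo $m$, which leaves at most $2\varphi(q)/\varphi(m)\le2g$ units $p$. The number of $a\le X$ with $\gcd(a,q)=g$ is $X\varphi(m)/q+O(d(q))$ by~\eqref{eq:sieve}, and both this number and its main term are at most $X/g$. The same holds for $b$, with $Y$ in place of $X$. Hence
$$R(X,Y)\ll\sum_{gm=q}\frac{\varphi(q)}{\varphi(m)}\left(\frac{XY\varphi(m)^2}{q^2}+\frac{Y d(q)}{g}\right)\le\frac{XY\varphi(q)}{q}+Yd(q)^2,$$
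because $\sum_{m\mid q}\varphi(m)=q$. This proves~\eqref{eq:R}.
\end{proof}

The next overlap estimates are of a classical kind. The first goes back to Gallagher~\cite{Ga}, and the second follows the computation of Pollington and Vaughan~\cite{PV}. Proofs are included because multiplicities have to be counted.

\begin{lem}\label{lem:overlap}
Let $q,q'\in\N$ (possibly equal) and $\rho,\rho'>0$. Let $\Omega(\bm y)$ be the number of pairs $(\bm p,\bm p')\in\Z^n\times\Z^n$ such that $\bm p/q\ne\bm p'/q'$ and $\bm y\in B(\bm p/q,\rho)\cap B(\bm p'/q',\rho')$.
\begin{itemize}
\item[i)] One has $\int_{[0,1]^n}\Omega\ll(qq'\rho\rho')^n$.
\item[ii)] Assume that $n=1$ and $\min(q\rho,q'\rho')\ge1/2$. If only pairs of reduced fractions are counted, then the integral is $\ll\varphi(q)\varphi(q')\rho\rho'$.
\end{itemize}
\end{lem}

\begin{proof}
The integral is the sum of the measures of the intersections $B(\bm p/q,\rho)\cap B(\bm p'/q',\rho')$, the pairs being taken modulo the translations by $(q\bm k,q'\bm k)$, $\bm k\in\Z^n$. Each measure is at most $(2\min(\rho,\rho'))^n$. Let $L=\operatorname{lcm}(q,q')$. A pair contributes only if $\bm j:=(L/q)\bm p-(L/q')\bm p'$ satisfies $0<|\bm j|\le J:=L(\rho+\rho')$. The classes of pairs with a given $\bm j$ correspond to the solutions $(\bm p\bmod q,\ \bm p'\bmod q')$ of
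\begin{equation}\label{eq:j}
(L/q)\bm p-(L/q')\bm p'\equiv\bm j\pmod L.
\end{equation}
As $L/q$ and $L/q'$ are coprime, there are $(qq'/L)^n$ solutions. There are at most $(3J)^n$ vectors $\bm j$, and i) follows.

For ii), put $m=(L/q)(L/q')$. By the Chinese remainder theorem, the number of solutions of~\eqref{eq:j} in units is $\varphi(q)\varphi(q')/L$ times a product of local factors over the primes $\ell\mid L$. If $\ell\mid m$, exactly one of the two coefficients is divisible by $\ell$; the factor is then $0$ if $\ell\mid j$, and $\ell/(\ell-1)$ otherwise. If $\ell\nmid m$, neither coefficient is; the factor is then $\ell/(\ell-1)$ if $\ell\mid j$, and $\ell(\ell-2)/(\ell-1)^2\le1$ otherwise. The integral is thus
$$\ll\min(\rho,\rho')\,\frac{\varphi(q)\varphi(q')}{L}\,\frac{m}{\varphi(m)}\sum_{\substack{1\le j\le J\\ \gcd(j,m)=1}}\frac{j}{\varphi(j)}.$$
By~\eqref{eq:sieve} and the inequality $j/\varphi(j)\le\sum_{e\mid j}1/\varphi(e)$, the last sum is
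$$\ll\sum_{e\le J}\frac1{\varphi(e)}\left(\frac{J\varphi(m)}{em}+d(m)\right)\ll\frac{J\varphi(m)}{m}+d(m)\log 2J\ll\frac{J\varphi(m)}{m}.$$
The final step uses $J\ge(L/q+L/q')/2\ge\sqrt m$. This proves ii).
\end{proof}

For $n=1$ and small radii, the following estimate of Koukoulopoulos and Maynard~\cite{KM} is used instead. In this form it is contained in Theorem~2 of Aistleitner, Borda and Hauke~\cite{ABH}.

\begin{km}
Let $\cS$ be a finite set of integers $q\ge2$, and let $0<\rho_q\le1/(2q)$ for $q\in\cS$. Let $\mathcal A_q$ be the union of the intervals $(p/q-\rho_q,p/q+\rho_q)$ with $1\le p\le q$ and $\gcd(p,q)=1$. If $\Psi:=\sum_{q\in\cS}2\varphi(q)\rho_q\ge2$, then $\sum_{q,q'\in\cS}\lambda(\mathcal A_q\cap\mathcal A_{q'})\ll\Psi^2$, with an absolute constant.
\end{km}

\begin{prop}\label{prop:null}
Let $\cS\subset\N$ be infinite, and let $(\rho_q)_{q\in\cS}$ be positive numbers tending to $0$ such that $\sum_{q\in\cS}\varphi_n(q)\rho_q^n=\infty$. Let $F\subset(0,1)^n$ be compact. Assume that, as $q\to\infty$ in $\cS$,
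$$\#\{\bm p\in\cP_q:B(\bm p/q,\rho_q)\cap F\ne\emptyset\}=o(\varphi_n(q)).$$
Then $\lambda(F)=0$.
\end{prop}

\begin{proof}
The set $\cS$ may be replaced by any subset on which the series diverges. When $n=1$, it may thus be assumed that $1\notin\cS$, and that $q\rho_q$ is either always at least $1/2$ or always less than $1/2$.

Let $h_q(\bm y)$ be the number of $\bm p\in\Z^n$ such that $(\bm p,q)$ is primitive and $\bm y\in B(\bm p/q,\rho_q)$. With integrals taken over $[0,1]^n$ unless indicated otherwise, put
$$w_q:=\int h_q=\varphi_n(q)(2\rho_q)^n,\qquad\Psi(T):=\sum_{q\in\cS,\,q\le T}w_q,\qquad H_T:=\frac1{\Psi(T)}\sum_{q\in\cS,\,q\le T}h_q.$$
Then $\Psi(T)\to\infty$, and $\int H_T^2\ll1$ for large $T$. Indeed, in the expansion of $\int(\sum h_q)^2$, the pairs of equal primitive vectors contribute $\Psi(T)$. Distinct primitive vectors define distinct rational points, so the other pairs contribute $O(\Psi(T)^2)$ by Lemma~\ref{lem:overlap}, if $n\ge2$ or if $n=1$ and $q\rho_q\ge1/2$. The remaining case is Theorem~KM.

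If $g$ is continuous and $\Z^n$--periodic, equidistribution and the fact that $\rho_q\to0$ give $\int gh_q=w_q(\int g+o(1))$. Hence $\int gH_T\to\int g$. Since $(H_T)$ is bounded in $L^2$, this extends to every $g\in L^2([0,1]^n)$. In particular, $\int_FH_T\to\lambda(F)$. On the other hand, the assumption on $F$ gives $\int_Fh_q=o(w_q)$, so that $\int_FH_T\to0$.
\end{proof}

\subsection{A Cantor construction inside a closed set}

The next proposition is the variant of the Mass Transference Principle~\cite{BV} announced above. Transference from balls to open subsets is due to Koivusalo and Rams~\cite{KR}; see also Persson~\cite{Pe}, who moves mass along Vitali covers. The feature needed here is that the limit measure remains on a prescribed closed set.

\begin{prop}\label{prop:transfer}
Let $f$ be admissible, let $K\subset\R^n$ be closed, and let $V$ be a bounded open set with $\lambda(K\cap V)>0$. For $i\ge1$, let $B_i=B(\bm c_i,\rho_i)$, and let $A_i\subset B(\bm c_i,r_i)$ be an open set with $\lambda(K\cap A_i)>0$, where $0<r_i\le\rho_i$ and $\rho_i\to0$. Assume that almost every point of $K\cap V$ lies in infinitely many $B_i$, and that
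$$\kappa_i:=\frac{\rho_i^n}{f(r_i)}\cdot\frac{r_i^n}{\lambda(K\cap A_i)}\longrightarrow0.$$
Then $\cH^f(V\cap K\cap\limsup A_i)=\infty$.
\end{prop}

\begin{proof}
Fix $\delta>0$. Put $V_0=V$, $\mu_0=\lambda|_{K\cap V}$ and $m=\lambda(K\cap V)$. Open sets $V_k$, and measures $\mu_k$ of bounded density carried by $K\cap V_k$, will be constructed so that, for $k\ge1$:
\begin{itemize}
\item[a)] $\overline{V_k}\subset V_{k-1}$, and $V_k$ is a finite union of sets $A_i$ with $i\ge k$;
\item[b)] $m/2<\mu_k(\R^n)\le m$;
\item[c)] $\mu_k(C)\le\mu_{k-1}(C)+2^{-k}\delta f(t)$ for every closed cube $C$ of side $t\le1$.
\end{itemize}

Suppose that $V_{k-1}$ and $\mu_{k-1}\le D\lambda$ are given, and let $i_0\ge k$ be large. Almost every point of $K\cap V_{k-1}$ lies in arbitrarily small cubes $B_i\subset V_{k-1}$ with $i\ge i_0$. By Vitali's covering theorem, there is a finite disjoint family $(B_i)_{i\in\mathcal I}$ of such cubes with $\sum_{i\in\mathcal I}\mu_{k-1}(B_i)>m/2$. Define
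$$V_k:=\bigcup_{i\in\mathcal I}A_i,\qquad\mu_k:=\sum_{i\in\mathcal I}\mu_{k-1}(B_i)\,\frac{\lambda|_{K\cap A_i}}{\lambda(K\cap A_i)}.$$
Then a) and b) hold. To check c), put $\rho=\sup_{i\ge i_0}\rho_i$ and $\kappa=\sup_{i\ge i_0}\kappa_i$, and consider the indices $i\in\mathcal I$ for which $B_i$ meets $C$.

If $\rho_i>t$, then $B_i$ contains a vertex of $C$, so there are at most $2^n$ such indices. Each contributes to $\mu_k(C)$ at most
$$D(2\rho_i)^n\,\frac{(2\min(t,r_i))^n}{\lambda(K\cap A_i)}=4^nD\kappa_i\,f(r_i)\min(1,t/r_i)^n\le4^nD\kappa f(t),$$
by the two monotonicity properties of $f$.

The cubes with $\rho_i\le t$ are disjoint and lie in the closed $2\min(\rho,t)$--neighbourhood $C'$ of $C$. Together they contribute at most
$$\mu_{k-1}(C')\le\mu_{k-1}(C)+5^nD\,t^{n-1}\min(\rho,t).$$
Since $t^n/f(t)\to0$ as $t\to0$, the ratio $t^{n-1}\min(\rho,t)/f(t)$ tends to $0$ with $\rho$, uniformly in $t\in(0,1]$. Both $\rho$ and $\kappa$ tend to $0$ as $i_0\to\infty$, so c) holds for large $i_0$.

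Let $\mu$ be a weak limit of a subsequence of $(\mu_k)$. It has mass at least $m/2$ and is supported on $K\cap\bigcap_k\overline{V_k}$, which by a) is contained in $V\cap K\cap\limsup A_i$. By c), $\mu(C)\le t^n+\delta f(t)$ for open cubes of side $t\le1$, and hence, $f$ being continuous, for closed cubes of side $t<1$. For small $t$ this is at most $2\delta f(t)$. A set of diameter $t$ lies in a closed cube of side $t$, so the Mass Distribution Principle gives $\cH^f(V\cap K\cap\limsup A_i)\ge m/(4\delta)$. It remains to let $\delta\to0$.
\end{proof}

\section{Proof of the main results above the Dirichlet exponent}\label{sec:above}

Theorem~\ref{thm:main}~i) follows from Theorem~\ref{thm:measure} with $\psi(q)=q^{1-\tau}$ and $f(r)=r^s$, $0<s<n$. Indeed, if $\tau>1+1/n$, then $\sum\psi(q)^n<\infty$ and $(n+\nu)/\tau<n$. Since $q^{n-\epsilon}\ll_\epsilon\varphi_n(q)\le q^n$, the series $\sum_{q\in\cQ}\varphi_n(q)q^{-\tau s}$ converges for $\tau s>n+\nu$ and diverges for $\tau s<n+\nu$.

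For the rest of this section, the assumptions are those of Theorem~\ref{thm:measure}, and $r_q:=\psi(q)/q$.

\subsection{The upper bound}

Assume that $\sum_{q\in\cQ}\varphi_n(q)f(r_q)<\infty$, and let $\bm x\in W^*_{\psi,n}(\cQ)\setminus\Q^n$. As $\psi$ is non--increasing, a solution of $|q\bm x-\bm p|<\psi(q)$ remains a solution when it is divided by the gcd of its coordinates. As $\bm x\notin\Q^n$, infinitely many primitive solutions arise in this way, and all but finitely many of them have $q\in\cQ$. Modulo $\Z^n$, the point $\bm x$ thus lies in infinitely many cubes $B(\bm p/q,r_q)$ with $q\in\cQ$ and $\bm p\in\cP_q$. Since $f(2r)\le2^nf(r)$ and $\Q^n$ is countable, the Hausdorff--Cantelli lemma gives $\cH^f(W^*_{\psi,n}(\cQ))=0$.

\subsection{The lower bound}

Assume now that $\sum_{q\in\cQ}\varphi_n(q)f(r_q)=\infty$. It suffices to prove that $\cH^f(V\cap E_{\psi,n}(\cQ))=\infty$ when $V$ is bounded.

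\subsubsection{The closed set and the shells}

Put $\sigma(X):=\sum_{a>X/2}\psi(a)^n$, so that $\sigma(X)\to0$. By monotonicity, for every $X\in\N$,
\begin{equation}\label{eq:dyadic}
\sum_{k\ge0}2^kX\,\psi(2^kX)^n\le2\sigma(X).
\end{equation}
Choose numbers $\epsilon_q\in(0,1/2]$, $q\in\N$, which tend to $0$ so slowly that
\begin{equation}\label{eq:eps}
\sigma(q)=o(\epsilon_q^{n+1}),\qquad r_q^n=o\big(\epsilon_q^2f(r_q)\big),\qquad\sum_{q\in\cQ}\epsilon_q^2\,\varphi_n(q)f(r_q)=\infty.
\end{equation}
This is possible because each condition holds for some sequence tending to $0$, and persists when that sequence is increased. Put
$$\rho_q:=\big(\epsilon_q^2f(r_q)\big)^{1/n},\qquad
\theta(a):=\begin{cases}(1-\epsilon_a)\psi(a)&\text{if }a\in\cQ,\\ \psi(a)&\text{if }a\notin\cQ.\end{cases}$$
Then $\rho_q\to0$, and $r_q\le\rho_q$ for large $q$. For $N\in\N$, consider the closed $\Z^n$--periodic set
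$$K:=\{\bm x\in\R^n:\|a\bm x\|\ge\theta(a)\ \text{ for all }a\ge N\}.$$
Its complement in the unit cube has measure at most $\sum_{a\ge N}(2\psi(a))^n$. Fix $N$ so large that $\lambda(K\cap V)>0$ and $\psi(N)\le1/4$. By construction,
\begin{equation}\label{eq:incl}
K\cap W_{\psi,n}(\cQ)\subset E_{\psi,n}(\cQ).
\end{equation}
To each primitive $(\bm p,q)$ with $q\in\cQ$, attach the open shell
$$A(\bm p,q):=\{\bm x:\theta(q)<|q\bm x-\bm p|<\psi(q)\}\subset B(\bm p/q,r_q),$$
which has measure at least $\epsilon_q(2r_q)^n$. The vector $(\bm p,q)$ is called \emph{good} if at least half of its shell, in measure, lies in $K$.

\subsubsection{Most shells survive}

\begin{prop}\label{prop:key}
Fix an integer $M>N$. For every large $q\in\cQ$ there is a set $\mathcal D_q\subset\cP_q$, with
$$\#\mathcal D_q\ll\big(\sigma(M)+\epsilon_q^n+q^{-1/4}\log q\big)\varphi_n(q),$$
such that for each $\bm p\in\cP_q\setminus\mathcal D_q$, at least half of $A(\bm p,q)$, in measure, consists of points $\bm x$ satisfying $\|a\bm x\|\ge\theta(a)$ for all $a\ge M$.
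\end{prop}

\begin{proof}
Let $\mathcal D_q$ be the set of $\bm p\in\cP_q$ which satisfy at least one of the conditions
\begin{align}
&0<\|a\bm p/q\|\le2\psi(a)&&\text{for some }M\le a\le q,\label{eq:alpha}\\
&0<\|a\bm p/q\|\le\epsilon_qq^{-1/n}&&\text{for some }1\le a\le q.\label{eq:beta}
\end{align}
Apply Lemma~\ref{lem:count} once to~\eqref{eq:beta}, and once to each of the $O(\log q)$ blocks $2^kM\le a<2^{k+1}M$ occurring in~\eqref{eq:alpha}. In view of~\eqref{eq:dyadic}, this gives the bound for $\#\mathcal D_q$.

Let $\bm p\in\cP_q\setminus\mathcal D_q$. Suppose that $\bm x\in A(\bm p,q)$ satisfies $|a\bm x-\bm b|<\theta(a)$ for some $a\ge M$ and $\bm b\in\Z^n$. Then $\bm b/a\ne\bm p/q$. Otherwise primitivity would give $(\bm b,a)=k(\bm p,q)$ with $k\in\N$. The value $k=1$ is ruled out by the definition of the shell, and $k\ge2$ would give $|a\bm x-\bm b|>2\theta(q)\ge\psi(q)\ge\theta(a)$. Thus $\bm z:=a\bm p/q-\bm b$ is a non--zero point of the lattice $\Lambda:=\Z^n+\Z\,\bm p/q$, and
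$$|\bm z|<\psi(a)+ar_q.$$

\emph{First case: $a\le q$.} Then $|\bm z|<2\psi(a)\le1/2$, so that $\|a\bm p/q\|=|\bm z|$ and~\eqref{eq:alpha} holds. This case therefore does not occur.

\emph{Second case: $X<a\le2X$, where $X=2^kq$ for some $k\ge0$.} Then $|\bm z|<3Xr_q$. Since~\eqref{eq:beta} fails, every non--zero point of $\Lambda$ has norm greater than $\epsilon_qq^{-1/n}$. By comparing volumes, for every $R>0$ the lattice $\Lambda$ has at most $q(3R/\epsilon_q)^n$ non--zero points of norm at most $R$. There are thus $\ll\epsilon_q^{-n}q(Xr_q)^n$ possibilities for $\bm z$. By primitivity, $\bm z$ determines $a$ modulo $q$, so each $\bm z$ comes from at most $X/q$ pairs $(\bm b,a)$. Each pair confines $\bm x$ to a cube of measure at most $(2\psi(X)/X)^n$. The points $\bm x$ arising from this value of $X$ hence form a set of measure $\ll\epsilon_q^{-n}r_q^n\,X\psi(X)^n$.

\emph{Conclusion.} Sum over $k$ and use~\eqref{eq:dyadic} and~\eqref{eq:eps}. The points of $A(\bm p,q)$ with $\|a\bm x\|<\theta(a)$ for some $a\ge M$ form a set of measure $\ll\epsilon_q^{-n}\sigma(q)r_q^n=o(\epsilon_qr_q^n)$, uniformly in $\bm p$. For large $q$ this is less than half the measure of the shell.
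\end{proof}

\begin{lem}\label{lem:cover}
Almost every point of $K$ lies in $B(\bm p/q,\rho_q)$ for infinitely many good vectors $(\bm p,q)$.
\end{lem}

\begin{proof}
Suppose not. By periodicity, there are an integer $q_0$ and a compact set $F\subset K\cap(0,1)^n$ of positive measure which meets no cube $B(\bm p/q,\rho_q)$ with $(\bm p,q)$ good and $q\ge q_0$. The equations $\|a\bm x\|=\theta(a)$ define null sets, so $F$ may be chosen such that $\|a\bm x\|>\theta(a)$ for all $\bm x\in F$ and all $a\ge N$.

Fix $M>N$. The finitely many inequalities with $N\le a<M$ hold on a neighbourhood of $F$. If $q\in\cQ$ is large, $\bm p\in\cP_q$ and $B(\bm p/q,\rho_q)$ meets $F$, they therefore hold on all of $A(\bm p,q)$. Since $(\bm p,q)$ is not good, Proposition~\ref{prop:key} forces $\bm p\in\mathcal D_q$. Consequently,
$$\limsup_{q\to\infty,\ q\in\cQ}\frac{\#\{\bm p\in\cP_q:B(\bm p/q,\rho_q)\cap F\ne\emptyset\}}{\varphi_n(q)}\ll\sigma(M).$$
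As $M$ is arbitrary, the left--hand side is zero. By~\eqref{eq:eps}, Proposition~\ref{prop:null} applies with $\cS=\cQ$. It gives $\lambda(F)=0$, a contradiction.
\end{proof}

\begin{proof}[Completion of the proof of Theorem~\ref{thm:measure}]
List, by non--decreasing $q$, the good vectors $(\bm p,q)$ such that $r_q\le\rho_q$ and $B(\bm p/q,\rho_q)$ meets $V$. There are finitely many for each $q$. Let $B_i=B(\bm p/q,\rho_q)$ and $A_i=A(\bm p,q)$ correspond to the $i$--th vector. Then $\lambda(K\cap A_i)\ge\epsilon_qr_q^n$, so that $\kappa_i\le\epsilon_q\to0$. By Lemma~\ref{lem:cover} and Proposition~\ref{prop:transfer},
$$\cH^f(V\cap K\cap\limsup A_i)=\infty.$$
Since $\limsup A_i\subset W_{\psi,n}(\cQ)$, the result follows from~\eqref{eq:incl}.
\end{proof}

\begin{rem}\label{rem:nec}
Let $\psi$ be any non--increasing function with $\sum\psi(q)^n=\infty$, and let $\cQ$ be the set of odd integers. Khintchine's theorem, applied to $2\bm x$ and $q\mapsto\psi(2q)$, shows that $W^*_{\psi,n}(\cQ)$ is Lebesgue null. This set is then covered infinitely often by cubes whose sides satisfy $\sum t_i^n<\infty$, and so it is $\cH^f$--null for an admissible $f$ such that $r^{-n}f(r)$ grows slowly enough. However, $\sum_{q\in\cQ}\varphi_n(q)f(r_q)$ diverges for every admissible $f$, because $\sum_{q\in\cQ}\varphi_n(q)r_q^n$ does, by partial summation. The conclusion of Theorem~\ref{thm:measure} thus fails for every such $\psi$.
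\end{rem}

\begin{rem}\label{rem:diff}
Let $n=1$ and $\tau>2$, and let $\cQ$ be an infinite set with $\sum_{q\in\cQ}\varphi(q)/q<\infty$, for instance a sparse sequence of factorials. Then $\cH^{1/\tau}(W^*_{\tau,1}(\cQ))=0$ by Theorem~\ref{thm:measure}. For each $q$, the intervals $B(p/q,1/q)$ with $p\in\Z$ cover $\R$, so the Mass Transference Principle~\cite{BV} gives $\cH^{1/\tau}(W_{\tau,1}(\cQ))=\infty$.
\end{rem}

\section{The liminf set at and below the Dirichlet exponent}\label{sec:below}

In this section $1<\tau\le1+1/n$, and
$$\beta:=1-n(\tau-1)\in[0,1).$$
The condition $\tau\ge1+(1-\nu)/n$ is then equivalent to $\nu\ge\beta$. Implied constants may now also depend on $\tau$, $\nu$, $\cQ$ and $\epsilon$. The definition of $\nu=\nu(\cQ)$ gives, for every $\epsilon>0$,
\begin{equation}\label{eq:Qcount}
\#(\cQ\cap[1,T])\ll T^{\nu+\epsilon}.
\end{equation}

\subsection{Proof of parts ii) and iii) of the main Theorem}

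For $\bm x\in\R^n$, $T\in\N$ and $0<\eta\le1$, one has
\begin{equation}\label{eq:dirichlet}
\#\{1\le q\le T:\|q\bm x\|<\eta\}\ge T(\eta/2)^n-1.
\end{equation}
To see this, split $[0,1)^n$ into at most $(2/\eta)^n$ half--open cubes of side at most $\eta$. One of them contains $q\bm x$ modulo $\Z^n$ for at least $T(\eta/2)^n$ integers $q\in[1,T]$, and the least of these can be subtracted from the others.

With $\eta=T^{1-\tau}$, this gives at least $2^{-n}T^\beta-1$ integers $q\le T$ such that $\|q\bm x\|<q^{1-\tau}$. If $\bm x\in W^*_{\tau,n}(\cQ)$, all but a bounded number of them lie in $\cQ$, and~\eqref{eq:Qcount} forces $\nu\ge\beta$. This proves part iii).

Part ii) is obtained by counting pairs of approximations. Put
$$S(\bm x,T):=\{(\bm p,q)\in\Z^n\times\cQ\;:\;q\le T,\ |q\bm x-\bm p|\le T^{1-\tau}\}.$$

\begin{lem}\label{lem:pairs}
There is $c=c(n)>0$ with the following property. If $\bm x\in W^*_{\tau,n}(\cQ)\setminus\Q^n$, then there are arbitrarily large $T$ for which $S(\bm x,T)$ contains at least $cT^{2\beta}$ ordered pairs of linearly independent vectors.
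\end{lem}

\begin{proof}
Let $\bm v_k=(\bm p_k,q_k)$ be the best approximations of $\bm x$. That is, $q_1=1$, the integer $q_{k+1}$ is the least positive one with $\|q_{k+1}\bm x\|<\|q_k\bm x\|$, and $|q_k\bm x-\bm p_k|=\|q_k\bm x\|$. The vectors $\bm v_k$ and $\bm v_{k+1}$ are independent, because the second has the larger denominator and the smaller error. Minkowski's linear forms theorem provides $1\le q<q_{k+1}$ with $\|q\bm x\|\le q_{k+1}^{-1/n}$. Hence
\begin{equation}\label{eq:best}
\|q_{k+1}\bm x\|<\|q_k\bm x\|\le q_{k+1}^{-1/n}<q_k^{1-\tau}.
\end{equation}
In particular, $q_k\in\cQ$ for large $k$. If $\beta=0$, it suffices to take $T=q_{k+1}$ and the pair $(\bm v_k,\bm v_{k+1})$.

If $\beta>0$, take $T=2q_{k+1}$ with $k$ large, and let
$$H:=\{(\bm p,q)\in\Z^n\times\N\;:\;q\le T/2,\ |q\bm x-\bm p|<T^{1-\tau}/2\}.$$
Then $\#H\ge4^{-n-1}T^\beta$ by~\eqref{eq:dirichlet}. Since $\tau-1<1/n$, both $\bm v_k$ and $\bm v_{k+1}$ lie in $H$, by~\eqref{eq:best}. Every $(\bm p,q)$ in $H\cup(H+H)$ satisfies $|q\bm x-\bm p|<T^{1-\tau}\le q^{1-\tau}$. Only finitely many $q\notin\cQ$ have $\|q\bm x\|<q^{1-\tau}$, and for large $T$ none of them has $\|q\bm x\|<T^{1-\tau}$, as $\bm x\notin\Q^n$. Thus $H\cup(H+H)\subset S(\bm x,T)$.

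For any $\bm w,\bm h\in H$, at least one of $\bm h$, $\bm h+\bm v_k$ and $\bm h+\bm v_{k+1}$ is independent of $\bm w$. Each pair is obtained at most three times in this way, so there are at least $(\#H)^2/3$ independent pairs.
\end{proof}

Assume now that $\nu\ge\beta$. For $X$ a power of $2$, let $F_X$ be the set of $\bm x\in[0,1]^n$ such that $S(\bm x,T)$ contains at least $cT^{2\beta}$ independent ordered pairs for some $T\in(X/2,X]$. By Lemma~\ref{lem:pairs}, the set $\limsup F_X$ contains $W^*_{\tau,n}(\cQ)\cap[0,1]^n$, up to a countable set.

Let $P_X(\bm y)$ be the number of independent ordered pairs $(\bm p,q)$, $(\bm p',q')$ such that $q,q'\in\cQ\cap[1,X]$ and
$$\max\big(|q\bm y-\bm p|,\,|q'\bm y-\bm p'|\big)\le3X^{1-\tau}.$$
This function is $\Z^n$--periodic. Since $\tau\le2$, one has $T^{1-\tau}\le2X^{1-\tau}$ for $T>X/2$, and so $P_X\gg X^{2\beta}$ on the $X^{-\tau}$--neighbourhood of $F_X$. On the other hand, Lemma~\ref{lem:overlap}~i) and~\eqref{eq:Qcount} give
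$$\int_{[0,1]^n}P_X\ll X^{2\nu+2\epsilon}X^{2n(1-\tau)}=X^{2\beta-2(1-\nu)+2\epsilon}.$$
The neighbourhood therefore has measure $\ll X^{-2(1-\nu)+2\epsilon}$, and $F_X$ meets $\ll X^{n\tau-2(1-\nu)+2\epsilon}$ cubes of a grid of mesh $X^{-\tau}$. Note that $n\tau\ge n+1-\nu\ge2(1-\nu)$. Summing over the powers of $2$, the Hausdorff--Cantelli lemma gives $\dim(\limsup F_X)\le n-2(1-\nu)/\tau+2\epsilon/\tau$. Letting $\epsilon\to0$ and using periodicity, one obtains part ii). The proof of Theorem~\ref{thm:main} is complete. \qed

\subsection{The dependence on the set of denominators}

The last result shows that, in the range of part ii), the exponent of convergence no longer determines the size of the liminf set.

\begin{thm}
Let $1<\tau\le1+1/n$ and $\beta\le\nu\le1$. There are infinite sets $\cQ_0,\cQ_1\subset\N$, both with exponent of convergence $\nu$, such that $W^*_{\tau,n}(\cQ_0)$ is empty, while $W^*_{\tau,n}(\cQ_1)$ is non--empty and
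$$\dim W^*_{\tau,n}(\cQ_1)\ge\frac{\nu-\beta}{\tau}=n-\frac{n+1-\nu}{\tau}.$$
\end{thm}

\begin{proof}
A theorem of Minkowski (see~\cite[Chapter~I]{Ca}) states that for every $\bm y\in\R^n$ there are infinitely many $q\in\N$ with $\|q\bm y\|<\frac{n}{n+1}q^{-1/n}$. Apply it to $\bm y=2\bm x$. Since $(1+1/n)^n\ge2$, one gets $\|2q\bm x\|<(2q)^{-1/n}\le(2q)^{1-\tau}$ infinitely often. Thus $W_{\tau,n}(2\N)=\R^n$, and any infinite set of odd integers with exponent $\nu$ may be taken as $\cQ_0$.

Put $s=(\nu-\beta)/\tau\in[0,1)$. Let $F\subset[0,1]^n$ be a non--empty compact set of dimension $s$ which can be covered by $O(t^{-s})$ cubes of side $t$, for every $t\le1$. A self--similar Cantor set will do, or a point if $s=0$. For $\bm y\in[0,1]^n$, let
$$\mathcal R_{\bm y}:=\{q\in\N:\|q(\bm x+\bm y)\|<q^{1-\tau}\ \text{ for some }\bm x\in F\}.$$
Given $q$, cover $F$ by $O(q^{\tau s})$ cubes of side $q^{-\tau}$. If $q\in\mathcal R_{\bm y}$, then $\|q(\bm c+\bm y)\|<2q^{1-\tau}$ for the centre $\bm c$ of one of them. The set of such $\bm y$ hence has measure $\ll q^{\tau s+n(1-\tau)}=q^{\nu-1}$. Consequently,
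$$\int_{[0,1]^n}\sum_{q\in\mathcal R_{\bm y}}q^{-\nu-1/k}\,d\bm y<\infty\qquad\text{for every }k\in\N.$$
Fix a point $\bm y$ at which all these sums are finite, and put $\cQ_1=\cQ_0\cup\mathcal R_{\bm y}$. Then $\nu(\cQ_1)=\nu$. Every point of $F+\bm y$ has infinitely many approximations of order $\tau$, by the first part of the proof, and all their denominators lie in $\mathcal R_{\bm y}$. Therefore $F+\bm y\subset W^*_{\tau,n}(\cQ_1)$.
\end{proof}

\end{document}
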